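\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\CM}{{\rm CM}}
\newcommand{\Gal}{{\rm Gal}}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mlemma}[mtheorem]{Lemma}
\newtheorem{mproposition}[mtheorem]{Proposition}

\begin{document}

\title{On Shimura curves with infinitely many quartic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the Shimura curves $V_D/\Q$ of genus at least $2$ that have infinitely many points of degree $4$. There are exactly $89$ of them, and on each of the others only finitely many points have degree at most $5$. With the single exception of $D=145$, the $89$ discriminants are characterized by the genera of the Atkin-Lehner quotients of $V_D$. This extends Rotger's classification for quadratic points.
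\end{abstract}

\maketitle

\section*{Introduction}

Fix an indefinite quaternion division algebra $B$ over $\Q$, of discriminant $D=p_1\cdots p_{2r}$, and a maximal order $\cO\subset B$. The group $\Gamma$ of units of norm $1$ in $\cO$ acts on the upper half plane $\cH$ with compact quotient, and we write $V_D/\Q$ for the canonical model of this quotient. It carries a rational action of the Atkin-Lehner group $W=\{w_m : m\mid D\}\cong C_2^{2r}$.

Since $V_D(\R)=\emptyset$ (\cite{Sh}), every closed point of $V_D$ has even degree. Answering a question of Kamienny, Rotger (\cite{Ro}, Theorem 9) showed that exactly $38$ of the curves $V_D$ of genus $g\geq2$ have infinitely many quadratic points. Padurariu and Saia (\cite{PS1}) did the same for the curves $X_0^D(N)$ attached to Eichler orders.

The next degree is $4$. For the modular curves $X_0(N)$ it was settled by Hwang and Jeon (\cite{HJ}) and by Derickx and Orli\'c (\cite{DO}). For Shimura curves we know only of partial results. Mercuri, Padurariu, Saia and Stirpe (\cite{MPSS}) determined, as a first step towards this problem, the curves $X_0^D(N)$ that are tetragonal over $\Q$, apart from $32$ undecided pairs $(D,N)$. Padurariu and Saia (\cite{PS2}) listed the Atkin-Lehner quotients of genus at most $2$, which provide many curves with infinitely many quartic points. Assaf and Hashimoto (\cite{AH}) gave a partial classification of the hyperelliptic quotients.

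Here we solve the problem for the curves $V_D$. Our main result, Theorem 8, says that {\em a curve $V_D$ of genus $g\geq 2$ has infinitely many quartic points if and only if $D=145$ or $V_D/H$ has genus at most $1$ for some subgroup $H\subseteq W$ of order $4$ containing $w_D$.} This happens for $89$ values of $D$, the largest being $1410$. We do not treat levels $N>1$.

The substance of the theorem is that the list is complete. By work of Kadets and Vogt (\cite{KV}), this amounts to excluding unexpected maps of degree $4$ from $V_D$ to $\PP^1$ or to an elliptic curve of positive rank. Section 1 provides two obstructions. One bounds from below the number of points over $\F_{\ell^2}$ on a quotient with an exceptional automorphism, and the other rules out certain $W$-equivariant functions. In section 2 we apply them to maps of degree $4$, and in section 3 we deduce the classification. No equations of the curves are needed. The numerical input consists of class numbers of imaginary quadratic orders and of the ranks recorded in Cremona's tables.

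{\bfseries Notations.} We put $V_D^+=V_D/\langle w_D\rangle$ and $V_D^*=V_D/W$. The genera of $V_D$, $V_D^+$, $V_D^*$ are $g$, $g^+$, $g^*$, and we always assume $g\geq2$. Euler's function is $\varphi$. {\em Hyperelliptic} means hyperelliptic over $\bar\Q$.

\section{Automorphisms of Atkin-Lehner quotients}

We begin with the facts that will be used. For an imaginary quadratic order $R$ of discriminant $\Delta$, let $\{R/p\}$ be $1$ if $p$ divides the conductor of $R$, and the Kronecker symbol $(\Delta/p)$ otherwise. The number of points of $V_D$ with complex multiplication by $R$ is
$$
c(\Delta)=c(R)=h(R)\prod_{p\mid D}\bigl(1-\{R/p\}\bigr).
$$
For $m\mid D$, $m>1$, let $\mathcal R_m$ be the set of orders containing $\Z[\sqrt{-m}]$, together with $\Z[i]$ if $m=2$. The fixed points of $w_m$ are the points with complex multiplication by these orders, so their number is $n_m=\sum_{R\in\mathcal R_m}c(R)$. In particular $n_D>0$. For a subgroup $H\subseteq W$ we have (see \cite{Ogg})
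\begin{equation}\label{genus}
\begin{gathered}
g=1+\frac{\varphi(D)}{12}-\frac{c(-4)}4-\frac{c(-3)}3,\\
2g-2=\#H\cdot\bigl(2g(V_D/H)-2\bigr)+\sum_{1\neq w_m\in H}n_m .
\end{gathered}
\end{equation}

Let $K$ be an imaginary quadratic field in which no prime factor of $D$ splits. Let $H_K$ be its Hilbert class field and $D_K$ the product of the primes $p\mid D$ that are inert in $K$. Write $\CM(K)$ for the set of points with complex multiplication by the maximal order of $K$. Shimura's reciprocity law gives the following (\cite{Jo}; \cite{GR}, Appendix).

\begin{enumerate}
\item[(CM1)] The points of $\CM(K)$ are defined over $H_K$, and the group $\Gal(H_K/K)\times\{w_m: m\mid D_K\}$ permutes them simply transitively.
\item[(CM2)] If $p\mid D$ ramifies in $K$, then $w_p$ acts on $\CM(K)$ as the Artin symbol of the prime above $p$.
\item[(CM3)] The complex conjugate of $P\in\CM(K)$ lies in the $\Gal(H_K/K)$-orbit of $w_{D_K}P$.
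\end{enumerate}

Lastly, by theorems of Ribet recalled in \cite{Ro}, section 1, the Jacobian $J_D$ of $V_D$ is $\Q$-isogenous to $J_0(D)^{new}$, and ${\rm End}^0(J_D\otimes\C)$ is a product of totally real fields. An elliptic factor $E/\Q$ of $J_D$ therefore has conductor $D$ and multiplicity one. The involution $w_D$ acts on it as minus the root number of $E$.

We call an automorphism of $V_D/H$ {\em exceptional} if it is not induced by an element of $W$. The idea of testing such an automorphism against a Hecke correspondence comes from the modular case (\cite{KM}, \cite{BH}, \cite{DLM}). We use it in the following form.

\begin{mproposition}
Let $Y=V_D/H$ have genus $g_Y\geq2$, and suppose that $Y\otimes\C$ has an exceptional automorphism. Then, for every prime $\ell\nmid D$,
$$
\#Y(\F_{\ell^2})\geq 2\ell\,(g_Y-1).
$$
In particular, $g_Y\leq\ell+1$ if $Y$ has an exceptional hyperelliptic involution, and $g_Y\leq \ell+3$ if $Y$ has an exceptional involution over $\Q$ with quotient of genus $1$.
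\end{mproposition}

{\em Proof:} Write $Y(\C)=\Gamma_H\backslash\cH$, let $\pi:\cH\to Y(\C)$ be the projection, and let $e(y)$ be its ramification index over $y$. Choose $\gamma\in\cO$ of norm $\ell$. The Hecke correspondence $T$ is the direct image in $Y\times Y$ of the curve $(\Gamma_H\cap\gamma^{-1}\Gamma_H\gamma)\backslash\cH$ under $z\mapsto(\pi z,\pi\gamma z)$. It is symmetric, it has bidegree $(\ell+1,\ell+1)$, and its support is irreducible. Let $u$ be an exceptional automorphism and put $T'=(u\times u)T$.

We claim that $T$ and $T'$ have different supports. Suppose that they do not. On any branch of the support of $T$ through a point $(y,y')$, the ramification indices of the two projections are in the ratio $e(y):e(y')$. Since $u\times u$ permutes the branches, the function $e(uy)/e(y)$ takes the same value at $y$ and at $y'$. It is thus constant on the orbits of $T$. These orbits are infinite, because the elements of norm $1$ in $\cO[1/\ell]$ are dense in ${\rm SL}_2(\R)$. As $e=1$ outside a finite set, we obtain $e\circ u=e$.

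Hence $u$ is an automorphism of the orbifold $\Gamma_H\backslash\cH$, and it lifts to an element $\alpha\in\PGL_2^+(\R)$ normalizing $\Gamma_H$. The squares of the elements of $\Gamma_H$ are represented by elements of $\Gamma$, and these span $B$ over $\Q$. So $\alpha$ normalizes $B$, and we may take $\alpha\in B^\times$ by the Skolem-Noether theorem. For $p\nmid D$, the group $\Gamma_H$ fixes exactly one vertex of the tree of $\PGL_2(\Q_p)$, namely $\cO\otimes\Z_p$, and $\alpha$ must fix it too. Therefore $\alpha$ normalizes $\cO$ and $u$ comes from $W$. This contradiction proves the claim.

It follows that $T\cdot T'\geq0$. On the other hand, the endomorphism algebra of the Jacobian of $Y$ is commutative, so $T$ and $T'$ induce the same endomorphism. Having the same bidegree, they are numerically equivalent. If $a_1,\dots,a_{g_Y}$ are the eigenvalues of $T$ on $H^0(Y,\Omega^1)$, we get
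$$
0\leq T\cdot T'=T\cdot T=2(\ell+1)^2-2\sum a_i^2 .
$$
The Eichler-Shimura relation now yields
$$
\#Y(\F_{\ell^2})=\ell^2+1-\sum(a_i^2-2\ell)\geq2\ell(g_Y-1).
$$
The last two assertions follow because a double cover of a curve of genus $0$ (resp. $1$) has at most $2(\ell^2+1)$ (resp. $2(\ell+1)^2$) points over $\F_{\ell^2}$. \qed

\vspace{0.3cm}
If $D$ has four or more prime factors, then $W$ is too large to act faithfully on $\PP^1$. For two prime factors there is an arithmetic obstruction instead.

\begin{mproposition}
Let $D=pq$. Let $f:V_D\to\PP^1$ be a non-constant morphism over $\Q$, and let $\rho:W\to\PGL_2(\Q)$ be a homomorphism with $f\circ w=\rho(w)\circ f$ for all $w\in W$. Then $\rho$ is not injective.
\end{mproposition}

{\em Proof:} Assume that $\rho$ is injective. For $m=p,q,D$, lift $\rho(w_m)$ to a rational matrix of trace $0$, and let $d_m\in\Q^\times/\Q^{\times2}$ be its square. The three matrices anticommute. Hence
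\begin{equation}\label{klein}
d_pd_qd_D=-1,\qquad\Bigl(\frac{d_q,d_D}{\Q}\Bigr)\cong M_2(\Q).
\end{equation}
The two fixed points of $\rho(w_m)$ have field of definition $\Q(\sqrt{d_m})$, and each of the other two involutions exchanges them. We make two observations.

(a) {\em If $\Q(\sqrt m)$ embeds in $B$, then $d_m>0$.} Indeed, complex conjugation on $V_D(\C)$ is induced by $z\mapsto\varepsilon\bar z$, with $\varepsilon\in\cO^\times$ of norm $-1$. Take $\alpha\in\cO$ with $\alpha^2=m$. A fixed point of the reflection $z\mapsto\alpha\bar z$ gives a point $P$ with $\bar P=w_mP$ (cf. \cite{Ogg}). Then $t=f(P)$ satisfies $\bar t=\rho(w_m)t$. If $d_m<0$ this is impossible, since $\rho(w_m)$ then preserves both half planes and has no real fixed point.

(b) {\em If $\Q(\sqrt{-m})$ embeds in $B$, then $d_m$ is a product of some of the prime discriminants into which the discriminant of $\Q(\sqrt{-m})$ factors.} Indeed, $f$ sends $\CM(\Q(\sqrt{-m}))$ to the fixed points of $\rho(w_m)$. By (CM1), $\sqrt{d_m}$ lies in the Hilbert class field, and genus theory applies.

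Both observations apply to $m=D$. Let $K=\Q(\sqrt{-D})$. By (CM2), the primes $\mathfrak p,\mathfrak q$ of $K$ above $p,q$ are inert in $K(\sqrt{d_D})$. In particular $d_D\neq1$.

Suppose first that $p\equiv q\equiv1\pmod 4$. As $\mathfrak p$ splits in $K(\sqrt{pq})=K(i)$, we have $d_D\in\{p,q\}$, and then $(p/q)=(q/p)=-1$. By (a), all three $d_m$ are positive, which contradicts \eqref{klein}.

In the remaining cases we can label $p$ and $q$ so that the following holds: $\Q(\sqrt{-q})$ has prime discriminant, $p$ is inert in $\Q(\sqrt{-q})$, $q$ is inert in $\Q(\sqrt p)$, and $d_D\in\{p,pq\}$. To see this when $D\not\equiv1\pmod4$, note that the discriminant of $K$ is the product of a positive and a negative prime discriminant. Let these belong to $\Q(\sqrt p)$ and $\Q(\sqrt{-q})$. Then $d_D=p$, and the rest follows from the behaviour of $\mathfrak p$ and $\mathfrak q$. When $p\equiv q\equiv3\pmod4$, choose the labels so that $(p/q)=-1$. Then $p$ splits in $\Q(\sqrt q)$, which excludes $d_D=q$.

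Now $d_p>0$ by (a), so $d_q<0$ by \eqref{klein}, and $d_q=-q$ by (b). But $p$ is inert in $\Q(\sqrt{-q})$ and $d_D$ has odd valuation at $p$. The algebra in \eqref{klein} is therefore ramified at $p$, a contradiction. \qed

\section{Maps of degree four}

We say that $D$ is {\em admissible} if $D=145$ or if $g(V_D/H)\leq1$ for some subgroup $H\subseteq W$ of order $4$ containing $w_D$. From now on, $\ell$ is the least prime not dividing $D$. We say that $D$ is {\em small} if
$$
\varphi(D)\leq\frac{48(\ell+1)^2}{\ell-1}.
$$
The right hand side equals $432$, $384$, $432$, $512$ for $\ell=2,3,5,7$, and it is never less than $384$. Ogg's counting method, used as in \cite{Ro}, Proposition 6, confines our problem to these discriminants.

\begin{mproposition}
If $V_D$ has a non-constant map of degree at most $4$ over $\Q$ to $\PP^1$ or to an elliptic curve, then $\#V_D(\F_{\ell^2})\leq4(\ell+1)^2$ and $D$ is small. A small discriminant has two or four prime factors.
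\end{mproposition}

{\em Proof:} The reduction of $V_D$ at $\ell$ has a non-constant map of degree at most $4$ over $\F_\ell$ to a curve of genus at most $1$. This gives the upper bound. The supersingular points show that $\#V_D(\F_{\ell^2})\geq(\ell-1)\varphi(D)/12$ (\cite{JL}), so $D$ is small. If $2r\geq6$ and $p$ is the $2r$-th prime, then $\ell<2p$ and
$$
48(\ell+1)^2/(\ell-1)<48(2p+7)<480(p-1)\leq\varphi(D). \qed
$$

\vspace{0.3cm}
We now evaluate \eqref{genus} for the small discriminants. Among those with two prime factors, $41$ have $g^*=0$ and $29$ have $g^*=1$; they appear in Table 4 of section 3. Table 1 shows all those with $g^*\geq2$ and $g^+\leq\ell+3$. We also record that $n_D\geq6$ for every small $D=2p$ with $g^*\geq2$.

\begin{center}
\begin{tabular}{|c|l|l|}\hline
\multicolumn{3}{|c|}{\bfseries Table 1: Small $D=pq$ with $g^*\geq2$, $g^+\leq\ell+3$}\\ \hline
$(g^+,g^*)$ & $D$ odd & $D$ even\\ \hline\hline
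$(3,2)$ & 145 & \\
$(4,2)$ & 133, 177, 213, 249, 287, & 302, 334, 386, 398\\
 & 299, 303, 321, 339 & \\
$(5,2)$ & 187, 291 & 566, 614, 626\\
$(5,3)$ & 205, 221 & \\
$(6,2)$ & & 358, 394, 454, 482\\
$(6,3)$ & & 382, 542, 734\\ \hline
\end{tabular}
\end{center}

There are $31$ small discriminants with four prime factors. With $q$ prime, they are $30q$ ($7\leq q\leq61$), $42q$ ($11\leq q\leq37$), $66q$ ($q=13,17,19$), $78q$ ($q=17,19$) and $70q$ ($q=11,13,17$). Eighteen of them are admissible. Indeed, $V_D/\langle w_m,w_D\rangle$ has genus $0$ when $(D,m)$ is one of
\begin{gather*}
(210,7),\ (330,3),\ (390,13),\ (462,3),\ (510,3),\\
(546,21),\ (570,2),\ (690,5),\ (714,3),\ (770,10),
\end{gather*}
and genus $1$ when it is one of
\begin{gather*}
(798,7),\ (858,3),\ (870,6),\ (930,3),\\
(966,3),\ (1190,7),\ (1218,3),\ (1410,2).
\end{gather*}
Table 2 gives all the non-zero $n_m$ for the other thirteen. Together with \eqref{genus}, it shows that these are not admissible, and that none of them has a quotient $V_D/H$ of genus $0$ with $\#H=4$.

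\begin{center}
\begin{tabular}{|r|r|r|r|l|}\hline
\multicolumn{5}{|c|}{\bfseries Table 2: Small non-admissible $D$ with four prime factors}\\ \hline
$D$&$\ell$&$g$&$g^+$& pairs $(m,\,n_m/8)$\\ \hline\hline
910&3&25&9&(2,1), (65,2), (70,1), (130,1), (182,3), (910,2)\\
1110&7&25&9&(37,1), (222,3), (370,3), (555,1), (1110,2)\\
1122&5&25&9&(3,1), (22,1), (34,2), (102,1), (187,1),\\
&&&&(561,2), (1122,2)\\
1230&7&25&7&(3,1), (30,1), (82,2), (123,1), (205,2), (1230,3)\\
1254&5&29&9&(2,1), (66,2), (114,2), (418,2), (627,1), (1254,3)\\
1290&7&29&11&(10,1), (43,1), (258,2), (430,3), (645,2), (1290,2)\\
1302&5&29&11&(2,1), (93,1), (186,3), (217,2), (651,2), (1302,2)\\
1326&5&33&7&(6,1), (34,2), (78,1), (102,1), (442,2), (1326,5)\\
1482&5&37&13&(6,1), (19,1), (57,1), (741,3), (1482,3)\\
1554&5&37&13&(37,1), (42,1), (259,2), (777,2), (1554,3)\\
1590&7&33&9&(3,1), (30,1), (265,2), (318,3), (795,1), (1590,4)\\
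1770&7&37&9&(3,1), (118,3), (177,1), (885,3), (1770,5)\\
1830&7&41&15&(10,1), (30,1), (610,3), (915,2), (1830,3)\\ \hline
\end{tabular}
\end{center}

For the discriminants of Table 1, where $\ell=2$ or $3$, we need exact point counts. Let $M_m$ be the number of points $x\in V_D(\bar\F_\ell)$ with ${\rm Frob}_{\ell^2}(x)=w_mx$. Eichler's trace formula gives
\begin{equation}\label{count}
M_m=s_m+\sum_{\substack{t>0,\ \ell\nmid t\\ mt^2<4\ell^2}}\ \sum_{R\supseteq R_{m,t}}c(R),
\end{equation}
where $R_{m,t}$ is the order of discriminant $m^2t^2-4m\ell^2$ and
\begin{align*}
s_1&=\frac{(\ell-1)\varphi(D)}{12}+\frac{c(-4)}4\Bigl(1-\Bigl(\frac{-4}\ell\Bigr)\Bigr)+\frac{c(-3)}3\Bigl(1-\Bigl(\frac{-3}\ell\Bigr)\Bigr),\\
s_m&=\frac12\sum_{R\in\mathcal R_m}c(R)\bigl(1-\{R/\ell\}\bigr)\qquad(m>1).
\end{align*}
The double sum counts the ordinary points according to their endomorphism rings. The supersingular points are all rational over $\F_{\ell^2}$, and $s_m$ is the trace of $w_m$ on them, that is, on the ideal classes of a maximal order in the definite quaternion algebra of discriminant $D\ell$. (Compare \cite{JL} for $m=1$. The same numbers can be obtained from tables of newforms as in \cite{MPSS}, section 4.) For $D=pq$ put
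\begin{align*}
N^+&=\#V_D^+(\F_{\ell^2})=(M_1+M_D)/2,\\
N^*&=\#V_D^*(\F_{\ell^2})=(M_1+M_p+M_q+M_D)/4 .
\end{align*}

{\em Example:} For $D=249$ we find $M_1=16+c(-7)+c(-15)=20$, $M_3=2+c(-39)=2$, $M_{83}=0$ and $M_{249}=6$. Thus $N^+=13$ and $N^*=7$. For $D=626$ we find $M_1=52+c(-20)=56$, $M_2=c(-68)+c(-56)=16$, $M_{313}=8$ and $M_{626}=0$. Thus $N^+=28$ and $N^*=20$.

\vspace{0.3cm}
The values that we use are collected below.

\begin{center}
{\small\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|ccccccccccccc|}\hline
\multicolumn{14}{|c|}{\bfseries Table 3: Points over $\F_4$ ($D$ odd) and over $\F_9$ ($D$ even)}\\ \hline
$D$&133&177&187&205&213&221&291&249&287&299&303&321&339\\
$N^+$&7&11&9&14&11&14&14&13&15&15&13&15&13\\
$N^*$&&&&&&&&7&10&10&9&10&9\\ \hline\hline
$D$&382&482&302&334&386&398&542&626&734&&&&\\
$N^+$&24&26&18&24&24&24&32&28&32&&&&\\
$N^*$&&&12&15&15&15&21&20&19&&&&\\ \hline
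\end{tabular}}
\end{center}

Two more counts will be needed. The first comes from \eqref{count}, and the second from the trace formula for $T_3$ and $T_3w_{302}$:
\begin{equation}\label{extra}
\begin{aligned}
\#V_{718}(\F_9)&=62+c(-8)+c(-11)+c(-20)=72,\\
\#V_{302}^+(\F_3)&=\tfrac14\bigl(2c(-8)+2c(-11)+c(-3624)\bigr)\\
&=\tfrac14(4+8+28)=10.
\end{aligned}
\end{equation}

\begin{mtheorem}
If there is a morphism $f:V_D\to\PP^1$ over $\Q$ of degree $2$ or $4$, then $D$ is admissible.
\end{mtheorem}

{\em Proof:} By Proposition 3, $D$ is small. Replacing $f$ by $f^2$ if necessary, we assume that $\deg f=4$. For $w\neq1$ in $W$, the unordered pair $\{f,f\circ w\}$ defines a morphism
$$
V_D/\langle w\rangle\longrightarrow{\rm Sym}^2\PP^1=\PP^2
$$
under which $\mathcal O_{\PP^2}(1)$ pulls back to a line bundle of degree $4$. Its image is therefore a quartic, a conic or a line. In the first two cases, $V_D/\langle w\rangle$ has genus at most $3$ or is hyperelliptic. In the third case, the equation of the line expresses $f\circ w$ as a M\"obius transform of $f$. So one of the following holds:
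\begin{enumerate}
\item[(i)] some $Y=V_D/\langle w\rangle$, $w\neq1$, has genus $g_Y\leq3$ or is hyperelliptic;
\item[(ii)] $f$ is equivariant for a homomorphism $\rho:W\to\PGL_2(\Q)$.
\end{enumerate}

Let $D$ have four prime factors. In case (ii), the kernel of $\rho$ has order at least $4$, so $f$ is the quotient map by a subgroup of order $4$. In case (i), the group $W/\langle w\rangle\cong C_2^3$ acts faithfully on $Y$. This group embeds neither in $\PGL_2(\C)$ nor in $\PGL_3(\C)$. Hence $Y$ is neither rational nor a smooth plane quartic, and if $Y$ is hyperelliptic then the group contains the hyperelliptic involution. If $g_Y=1$, the group contains an element that is not a translation. In every case $g(V_D/H)=0$ for some $H$ of order $4$. Thus $D$ is not in Table 2, and it is admissible.

Let $D=pq$. In case (ii), Proposition 2 shows that $f$ factors through a map $V_D/\langle w\rangle\to\PP^1$ of degree $2$. So (i) always holds. We may assume that $g^*\geq2$, and then $g_Y\geq3$. If $g_Y=3$, the covering $Y\to V_D^*$ is unramified. This forces $w=w_D$, because $n_D>0$, and Table 1 gives $D=145$.

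Suppose that $g_Y\geq4$. Then $Y$ is hyperelliptic, and its hyperelliptic involution is exceptional since $g^*\neq0$. By Proposition 1, $D$ is even and $g_Y=4$. The covering $Y\to V_D^*$ then has two branch points. If $w\neq w_D$, it would have at least $n_D/2\geq3$. Hence $Y=V_D^+$ and $D\in\{302,334,386,398\}$. But a hyperelliptic curve has at most $8$ points over $\F_3$ and at most $20$ over $\F_9$. This contradicts \eqref{extra} for $D=302$, and Table 3 for the other three values. \qed

\begin{mtheorem}
If there is a non-constant morphism $f:V_D\to E$ over $\Q$, of degree at most $4$, to an elliptic curve of positive rank, then $D$ is admissible.
\end{mtheorem}

{\em Proof:} Suppose that $D$ is not admissible. It is small by Proposition 3, and $E$ has conductor $D\leq1830$. According to Cremona's tables (\cite{Cr}), in this range the parity of the rank is the one given by the root number, and the only small discriminants that are conductors of curves of rank at least $2$ are $446$ and $718$. The first is admissible, and the second is excluded by \eqref{extra} and Proposition 3. So $E$ has rank $1$ and root number $-1$.

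Since $E$ has multiplicity one in $J_D$, each $w\in W$ satisfies $f\circ w=\pm f+t_w$ with $t_w\in E(\Q)$. In this way $W$ acts on the curve $E$. The sign attached to $w_D$ is $+$, and $w_D$ has a fixed point, so $f\circ w_D=f$. Hence $f$ factors through $Y=V_D^+$. As $g^+\geq2$, the map $Y\to E$ has degree $2$. Let $v$ be its involution. It is defined over $\Q$, it commutes with $W$, and it is exceptional because $D$ is not admissible. Proposition 1 gives
\begin{equation}\label{bi}
\#Y(\F_{\ell^2})\geq2\ell(g^+-1),\qquad g^+\leq\ell+3.
\end{equation}

Let $D$ have four prime factors. By Table 2 and \eqref{bi}, $D$ is one of $1110$, $1230$, $1326$, $1590$, $1770$. Take $m=37,3,6,3,3$ respectively. Then $w_m$ has $(n_m+n_{D/m})/2=4$ fixed points on $Y$. They are permuted by $\langle v\rangle\times W/\langle w_D\rangle\cong C_2^4$. Stabilizers of points are cyclic, so every orbit of this group has at least $8$ elements. This is a contradiction.

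So $D=pq$ belongs to Table 1, and $D\neq145$. Let $w$ be the non-trivial Atkin-Lehner involution of $Y$ and put $G=\langle v,w\rangle\cong C_2^2$. Table 3 shows that \eqref{bi} fails for
$$
D=133,\ 177,\ 187,\ 205,\ 213,\ 221,\ 291,\ 382,\ 482 .
$$
For $D=2p=358$, $394$, $454$, $566$, $614$ we argue as in \cite{Ro}, Theorem 4. Here $n_2=2$ and $n_p\in\{6,10\}$. By (CM1), the fixed points of $w$ on $Y$ consist of one rational point and one Galois orbit of $3$ or $5$ points. The rational point is then fixed by the non-cyclic group $G$, which is impossible.

Thirteen discriminants remain, and for each of them $w$ has fixed points on $Y$. Since $w\neq v$, it acts on $E$ as a non-trivial involution with a fixed point. Thus $Y/G=E/\langle w\rangle\cong\PP^1$, and the three intermediate double covers of this line are $V_D^*$, $E$ and $E'=Y/\langle vw\rangle$. The Jacobian of $Y$ is isogenous to the product of their Jacobians. In particular, $E'$ has genus $1$ when $g^+=4$. The group $G$ acts faithfully on the reduction of $Y$ at $\ell$, and the quotients of this reduction are the reductions of the quotients. We now work over $\F_\ell$.

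\vspace{0.2cm}
{\em The cases $D=249$, $287$, $299$, $303$, $321$, $339$.} Here $\ell=2$, $g^+=4$ and $g^*=2$. The different of $Y\to V_D^*$ has degree $2$. In characteristic $2$ the different exponents of a double cover are even, so there is exactly one geometric ramification point. It is therefore rational over $\F_2$ and fixed by $G$. Let $\infty$ be its image in $\PP^1$, and let $k^*,k,k'$ be the conductor exponents at $\infty$ of the covers $V_D^*$, $E$, $E'$. Then $k,k'\in\{2,4\}$, and the conductor-discriminant formula gives $k^*+k+k'=2k^*+2$. That is,
$$
k^*=k+k'-2 .
$$
Locally at $\infty$, the covers $E$ and $E'$ have equations $y^2+y=\phi$ and $y^2+y=\phi'$, where $\phi,\phi'$ have poles of orders $k-1$ and $k'-1$. The cover $V_D^*$ has equation $y^2+y=\phi+\phi'$. If $k=k'$, the leading terms cancel because the residue field is $\F_2$. Then $k^*<k$, contrary to the displayed formula. So $\{k,k'\}=\{2,4\}$ and $k^*=4$.

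The different of $V_D^*\to\PP^1$ has degree $6$, so there is exactly one further branch point, necessarily rational. Each of the other three points of $\PP^1(\F_4)$ has $0$ or $2$ rational preimages. Hence $N^*\in\{2,4,6,8\}$, whereas Table 3 gives $7$, $9$ or $10$.

\vspace{0.2cm}
{\em The cases $D=302$, $334$, $386$, $398$.} Here $\ell=3$ and $g^+=4$. If $a,a'\in\Z$ are the traces of Frobenius of $E$ and $E'$ over $\F_3$, then $N^+-N^*=12-a^2-a'^2$. By Table 3, $a^2+a'^2$ equals $6$ or $3$, which is impossible.

\vspace{0.2cm}
{\em The cases $D=542$, $626$, $734$.} A double cover of $\PP^1$ has at most $20$ points over $\F_9$, and this excludes $542$. For $D=626$ we have $N^*=20$, so every point of $\PP^1(\F_9)$ splits in $V_D^*$. Then every point of $E(\F_9)$ splits in $Y$. This gives $28=N^+=2(16-a^2)$, that is, $a^2=2$, which is absurd.

For $D=734$ we have $N^+=32$. So $\#E(\F_9)=16$, whence $E(\F_9)=E[4]$, and all these points split in $Y$. The involution $w$ has two fixed points on $Y$. They come from $\CM(\Q(i))$ and $\CM(\Q(\sqrt{-2}))$, and both are rational. Consequently one, and hence each, of the four fixed points of $w$ on $E$ lies in $E(\F_9)$. The image of $E(\F_9)$ in $\PP^1$ thus has $4+6=10$ points, and it is all of $\PP^1(\F_9)$. It follows that $Y(\F_9)$ is the full preimage of $\PP^1(\F_9)$, and $N^*=(32+2)/2=17$. But $N^*=19$. This was the last case. \qed

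\section{Infinitely many quartic points on Shimura curves}

Curves of low genus may have infinitely many quartic points without having a map of either of the kinds studied in section 2. The following result says that this does not occur in genus $8$ or more. For a smooth projective geometrically integral curve $C/\Q$, let $\delta(C)$ be the least $d$ such that $C$ has infinitely many closed points of degree $d$.

\begin{mtheorem}[\cite{KV}, Theorems 1.2 and 1.3]
If $\delta(C)=2$, then $C$ is a double cover over $\Q$ of $\PP^1$ or of an elliptic curve of positive rank. If $\delta(C)=4$ and $C$ has genus at least $8$, then there is a morphism of curves $\psi:C\to C'$ over $\Q$ with $\deg\psi\geq2$ and $\delta(C')\cdot\deg\psi=4$.
\end{mtheorem}

In the second case, apply Faltings' theorem or the first assertion to $C'$. We find that $C$ has a map of degree $4$ over $\Q$ to $\PP^1$ or to an elliptic curve of positive rank.

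In the opposite direction we need rational points on the quotients. As in \cite{Ro} and \cite{PS2}, complex multiplication supplies them.

\begin{mlemma}
The curve $V_D^+$ has a rational divisor of odd degree. If no prime factor of $D$ splits in some imaginary quadratic field of class number $1$, then $V_D^+(\Q)\neq\emptyset$.
\end{mlemma}

{\em Proof:} By Dirichlet's theorem, there is a prime $s\equiv3\pmod4$ such that all $p\mid D$ are inert in $K=\Q(\sqrt{-s})$. The class number $h$ of $K$ is odd. By (CM1) and (CM3), a $\Gal(H_K/K)$-orbit in $\CM(K)$ maps onto a set of $h$ points of $V_D^+$ that is stable under $\Gal(\bar\Q/\Q)$.

If $K$ has class number $1$ and $P\in\CM(K)$, then $P\in V_D(K)$. By (CM2) and (CM3), $\bar P=w_{D_K}P=w_DP$. So the image of $P$ in $V_D^+$ is rational. \qed

\vspace{0.3cm}
We can now state the classification.

\begin{mtheorem}
Let $V_D$ have genus $g\geq2$. The following are equivalent.
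\begin{enumerate}
\item $V_D$ has infinitely many points of degree $4$ over $\Q$.
\item $V_D$ has infinitely many points of degree at most $5$ over $\Q$.
\item Either $D=145$, or $g(V_D/H)\leq1$ for some subgroup $H\subseteq W$ of order $4$ containing $w_D$.
\item $D$ is one of the $89$ discriminants of Table 4.
\end{enumerate}
For each of these $D$ there is a map $V_D\to Z$ of degree $4$ over $\Q$, where $Z$ is $\PP^1$ or an elliptic curve of positive rank, as indicated in the table.
\end{mtheorem}

\begin{center}
\begin{tabular}{|l|r|p{8cm}|}\hline
\multicolumn{3}{|c|}{\bfseries Table 4: Curves $V_D$, $g\geq2$, with infinitely many quartic points}\\ \hline
$Z$ & $\Delta$ & $D$\\ \hline\hline
$V_D/H\cong\PP^1$ & & 26, 35, 38, 39, 51, 55, 57, 58, 62, 65, 69, 74, 77, 82, 85, 86, 87, 93, 94, 95, 106, 111, 115, 118, 119, 122, 129, 134, 143, 146, 159, 161, 166, 178, 183, 194, 202, 206, 210, 215, 237, 314, 330, 390, 462, 510, 546, 570, 690, 714, 770\\ \hline
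$V_D/H$ elliptic & $-3$ & 123, 141, 142, 214, 226, 235, 262, 274, 298, 346, 870, 1410\\
 & $-4$ & 158, 201, 209, 254, 278, 309, 326, 381, 446, 798, 966\\
 & $-7$ & 219\\
 & $-8$ & 218, 362, 458\\
 & $-19$ & 327\\
 & $-67$ & 335\\
 & $-163$ & 91, 155, 185, 203, 858, 930, 1190, 1218\\ \hline
$\PP^1$ & & 145\\ \hline
\end{tabular}
\end{center}

In the table, $\Delta$ is the discriminant of a field of class number $1$ in which no prime factor of $D$ splits.

\vspace{0.2cm}
{\em Proof:} Clearly (1) implies (2). Assume (2). There are no points of odd degree, so $\delta(V_D)$ is $2$ or $4$. If $g\geq8$, then $D$ is admissible by Theorems 4, 5 and 6. If $g\leq7$, then \eqref{genus} gives $\varphi(D)\leq72+7\cdot2^{2r}$. Since $\varphi(D)\geq90\cdot2^{2r}$ when $2r\geq6$, we get $2r\leq4$ and $\varphi(D)\leq184$. So $D$ is small. By Tables 1 and 2, a small non-admissible discriminant has $g^+\geq4$, and hence $g\geq8$ because $n_D>0$. Thus (3) holds in this case too.

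Assume (3). We construct the map $V_D\to Z$. If $D\neq145$, take $Z=V_D/H$, which is a quotient of $V_D^+$. When $Z$ has genus $0$, it is a conic with a rational divisor of odd degree by Lemma 7, so $Z\cong\PP^1$. When $Z$ has genus $1$, we still have $\#V_D(\F_{\ell^2})\leq4(\ell+1)^2$. In both cases $D$ is small, and the enumeration of section 2 shows that (3) and (4) are equivalent. If no choice of $H$ gives genus $0$, then $D$ is listed in Table 4 next to a discriminant $\Delta$, and $Z(\Q)\neq\emptyset$ by Lemma 7. So $Z$ is an elliptic factor of $J_D$ on which $w_D$ acts trivially. Its root number is $-1$, and its rank is odd by \cite{Cr}.

If $D=145$, then $V_D^+$ has genus $3$ and is an unramified double cover of the curve $V_D^*$ of genus $2$. It is classical that such a cover is hyperelliptic. The quotient $Z$ of $V_D^+$ by its hyperelliptic involution is a conic over $\Q$, and $Z\cong\PP^1$ by Lemma 7.

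In all cases $Z(\Q)$ is infinite, so $\delta(V_D)\leq4$. If $\delta(V_D)=4$, this is (1). If $\delta(V_D)=2$, then $V_D$ is a double cover of $\PP^1$ or of an elliptic curve, by Theorem 6. It therefore has a map of degree $4$ to $\PP^1$ over $\Q$, and (1) follows from Hilbert's irreducibility theorem. \qed

\vspace{0.3cm}
{\em Remark:} Suppose that $g\geq2$ and that $D$ is not in Table 4. By the moduli interpretation of $V_D$, there are then only finitely many $\bar\Q$-isomorphism classes of abelian surfaces with an action of $\cO$ that can be defined, together with the action, over some number field of degree at most $5$.

\end{document}
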